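\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Singularities inside collapsing wormholes without the homogeneous approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the spherical collapse of a wormhole supported by a massless exotic scalar field $\Psi$, with and without a radial magnetic field. The initial data are smooth, but need not be small or close to homogeneous. Without the magnetic field, we prove that if the mass function is initially positive, then every singularity that forms is space-like. Near each of its points the solution approaches a homogeneous one, with $g_{tt}\sim r^\beta$, $g_{rr}\sim-r^{\beta+2}$ and $-2<\beta\le-1$. With any nonzero magnetic charge, we prove that the solution fills the whole conformal domain of dependence of the data and that the radius obeys a sharp positive lower bound. In this case the Cauchy evolution produces neither a space-like singularity nor the time-like one suggested by the homogeneous approximation.
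\end{abstract}

\maketitle

\section{Introduction}

A traversable wormhole (WH) needs matter that violates the null energy condition. The simplest example is a massless scalar field $\Psi$ with negative kinetic energy, which supports the static WHs of Ellis and Bronnikov \cite{Ellis,Bronnikov}. Numerical work shows that these WHs are unstable and can collapse to black holes \cite{Shinkai,Gonzalez1}. Their charged counterparts were studied in \cite{Gonzalez2}.

Novikova and Novikov \cite{NN} asked what singularity such a collapse produces. Following Burko \cite{Burko}, they assumed that near the singularity the metric depends only on the radius $r$, and that its leading terms are powers of $r$. For the field $\Psi$ alone they found
\begin{equation}\label{hom}
g_{tt}\sim r^{\beta},\qquad g_{rr}\sim-r^{\beta+2},\qquad -2<\beta<-1 .
\end{equation}
With a magnetic charge $q\ne0$ they found that $r=0$ must be a time-like singularity of Reissner--Nordstr\"om type. They left open whether the collapse can reach the region containing it, since this requires an inhomogeneous treatment. Simulations of a charged black hole irradiated by exotic pulses later showed no space-like singularity in the cases computed \cite{Doroshkevich}. Exact solutions depending on one coordinate are surveyed in \cite{Clement,Martinez,Nozawa}.

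The rigorous results closest to ours concern the ordinary scalar field. For $q=0$, Christodoulou \cite{Christodoulou} showed that the trapped region ends at a space-like singularity. An and Zhang \cite{AnZhang} bounded the blow-up there, and Li \cite{Li} obtained its precise asymptotics. For $q\ne0$, Dafermos \cite{Dafermos12} excluded space-like singularities for two-ended data close to Reissner--Nordstr\"om.

These proofs do not carry over to the exotic field. Light rays are now defocused, so the focusing equation no longer keeps a ray trapped. In addition, the curvature of the spheres need not become negligible near $r=0$, as it does automatically for an ordinary field. We know of no earlier description of the singularities of the exotic field for general data.

Our goal is to remove both assumptions of \cite{NN}, keeping only spherical symmetry. For $q=0$ we prove (\ref{hom}) at every singular point, provided that the initial mass function is positive (Theorem \ref{th1}). The value $\beta=-1$ is allowed, and occurs where the logarithmic term of $\Psi$ vanishes. For $q\ne0$ we prove that no singular point forms, whatever the data (Theorem \ref{th2}).

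The paper has the following plan. Subsection \ref{sec:eq} gives the equations, and subsection \ref{sec:first} a criterion for regularity. Subsection \ref{sec:q0} treats $q=0$, and subsection \ref{sec:ex0} shows by exact solutions that the result is sharp. Subsections \ref{sec:q} and \ref{sec:exq} do the same for $q\ne0$. Section \ref{sec:concl} discusses the results. Two estimates are proved in the appendices.

\section{The model}

We consider spherical space-times with spatial topology $\mathbb R\times S^2$, containing a minimally coupled exotic field $\Psi$ and a source-free radial magnetic field of constant charge $q$. An electric charge gives the same equations. We take $\Psi$ real and reverse the sign of its energy-momentum tensor. Units are $G=c=1$. Below, $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The equations}\label{sec:eq}

In double null coordinates, both increasing to the future,
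\begin{equation}
ds^2=-F(u,v)\,du\,dv+r^2(u,v)\,d\Omega^2 .
\end{equation}
Put $w=r^2$ and let subscripts denote partial derivatives. The field equations are \cite{Doroshkevich}
\begin{gather}
\Big(\frac{r_u}{F}\Big)_u=\frac{r\Psi_u^2}{F},\qquad
\Big(\frac{r_v}{F}\Big)_v=\frac{r\Psi_v^2}{F},\label{ray}\\
w_{uv}=-\frac F2\Big(1-\frac{q^2}{r^2}\Big),\label{w}\\
(\ln rF)_{uv}=2\Psi_u\Psi_v+\frac{F}{4r^2}\Big(1-\frac{3q^2}{r^2}\Big),\label{F}\\
(r\Psi_u)_v=-r_u\Psi_v,\qquad (r\Psi_v)_u=-r_v\Psi_u .\label{psi}
\end{gather}
They are symmetric under $u\leftrightarrow v$. The mass function is
\begin{equation}\label{m}
m=\frac{r^2+q^2}{2r}+\frac{2r\,r_ur_v}{F},
\end{equation}
and (\ref{ray}), (\ref{w}) give
\begin{equation}\label{dm}
m_v=\frac{2r^2r_u\Psi_v^2}{F},\qquad m_u=\frac{2r^2r_v\Psi_u^2}{F}.
\end{equation}

A \emph{ray} is a line $u=\mathrm{const}$ or $v=\mathrm{const}$. Equations (\ref{ray}) imply a property that we use throughout.

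\medskip\noindent
{\bf (P)} \emph{If the derivative of $r$ along a ray is positive (nonnegative) at some point, it is positive (nonnegative) at all later points of that ray.}
\medskip

In particular, $r$ attains its maximum on a segment of a ray at an endpoint.

\subsection{Regular points and first singularities}\label{sec:first}

We choose the coordinates so that the initial slice is $\Sigma=\{u+v=0,\ v\in I\}$, where $I$ is an open interval. On $\Sigma$ we prescribe smooth data with $r>0$ and $F>0$ that satisfy the constraints. The conformal domain of dependence of $\Sigma$ is
\[
\D=\{(u,v):\ u+v\ge0,\ -u\in I,\ v\in I\}.
\]
For $p=(U,V)\in\D$, let $J^-(p)$ be the triangle $\{u\le U,\ v\le V\}\cap\D$. A \emph{terminal rectangle} of $p$ is a set $[u_0,U]\times[v_0,V]\setminus\{p\}$ in $\D$, with $u_0<U$ and $v_0<V$.

Equations (\ref{w})--(\ref{psi}) form a semilinear wave system for $(\ln r,\ln F,\Psi)$, and they propagate the constraints. We use two facts from the standard local theory of such systems (see \cite{Dafermos05,Kommemi}). Neither involves the sign of the energy.

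(i) There is a unique maximal smooth solution. Its domain $\Q$ is relatively open in $\D$, contains $\Sigma$, and contains $J^-(p)$ whenever it contains $p$.

(ii) If $J^-(p)\setminus\{p\}\subset\Q$, and $\ln r$, $\ln F$, $\Psi$ and their first derivatives are bounded on a terminal rectangle of $p$, then $p\in\Q$.

As in \cite{Dafermos05,Kommemi}, we call $p\in\D\setminus\Q$ a \emph{first singularity} if $J^-(p)\setminus\{p\}\subset\Q$. Every $z\in\D\setminus\Q$ has a first singularity in $J^-(z)$: minimize $u+v$ on the compact set $J^-(z)\setminus\Q$. Limits at a first singularity $p$ are taken within $J^-(p)$ unless we say otherwise.

\begin{lemma}\label{cont}
For any $q$, the radius cannot have a finite positive limit at a first singularity.
\end{lemma}

The proof is in Appendix \ref{appA}. The next lemma tells us when a limit exists.

\begin{lemma}\label{lim}
If the positive part $(w_{uv})_+$ is integrable on a terminal rectangle of a first singularity $p$, then $r$ has a finite limit at $p$.
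\end{lemma}

\begin{proof}
We have
\begin{multline}\label{rect}
w(u,v)=w(u,v_0)+w(u_0,v)-w(u_0,v_0)\\
+\int_{u_0}^{u}\!\int_{v_0}^{v}w_{uv}\,dv'du' .
\end{multline}
Since $w>0$, the negative part of $w_{uv}$ is also integrable. Hence the right side converges.
\end{proof}

\subsection{The singularity in the case $q=0$}\label{sec:q0}

Where $r_u<0$ and $r_v<0$, that is, in the contracting $T$-region, we define
\begin{equation}
A=\frac{r\Psi_u}{r_u},\quad B=\frac{r\Psi_v}{r_v},\quad
y=\frac{F}{4r_ur_v}=\frac{r}{2m-r}.
\end{equation}
With $\vartheta=\frac12(w_u\,du-w_v\,dv)$, the metric there is exactly
\begin{equation}\label{frame}
ds^2=\frac{y}{r^2}\,\vartheta^2-y\,dr^2+r^2d\Omega^2 .
\end{equation}

\begin{theorem}\label{th1}
Let $q=0$ and let $p$ be a first singularity. Then $r\to0$ at $p$, and exactly one of the following holds.

{\rm(a)} We have $m\le0$ on the whole of one of the two rays from $\Sigma$ to $p$.

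{\rm(b)} Near $p$, the boundary of $\Q$ is a $C^1$ space-like curve $\mathcal S$ made of first singularities. The function $w$ is $C^1$ up to $\mathcal S$, with $w=0$, $w_u<0$ and $w_v<0$ on $\mathcal S$. There are a constant $\kappa>0$ and continuous functions $a$, $\Psi_0$ and $y_0>0$ on $\mathcal S$, with $|a|<1$, such that in the past of each $z\in\mathcal S$
\begin{align}
A&=a(z)+O(r^\kappa),\qquad B=a(z)+O(r^\kappa),\label{as1}\\
\Psi&=a(z)\ln r+\Psi_0(z)+O(r^\kappa),\label{as2}\\
y&=y_0(z)\,r^{1-a(z)^2}\,[1+O(r^\kappa)].\label{as3}
\end{align}

If $m>0$ on $\Sigma$, then {\rm(b)} holds at every boundary point of $\Q$ in $\D$.
\end{theorem}

In case (b) the form $\vartheta$ is continuous and nonzero up to $\mathcal S$. At $z$ it equals $dt$, where $t=\frac12[w_u(z)u-w_v(z)v]$. So (\ref{frame}) and (\ref{as3}) give the homogeneous form
\begin{equation}\label{result}
g_{tt}\simeq y_0r^\beta,\quad g_{rr}\simeq-y_0r^{\beta+2},\quad \beta=-1-a^2,
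\end{equation}
with $-2<\beta\le-1$.

We prove the theorem in six steps. The main one is Step 4, which shows that $|A|$ and $|B|$ fall below 1, however large they are at first.

\medskip\noindent\emph{Step 1. The alternative.}
Let $p=(U,V)$. By (\ref{w}), $w_{uv}<0$, so Lemmas \ref{lim} and \ref{cont} give $r\to0$ at $p$. By (P), $r_v<0$ on the whole ray $u=U$.

Suppose that $r_u\ge0$ on the whole of this ray. Then $m\le r/2$ by (\ref{m}), and $m$ is nondecreasing by (\ref{dm}). Since $r\to0$, we get $m\le0$ on the ray, which is (a). The same argument applies to the ray $v=V$.

Assume from now on that (a) fails. As $w_{uv}<0$, there are then $v_0$ close to $V$ and $u_0$ close to $U$ with $w_u(U,v_0)<0$ and $w_v(u_0,V)<0$. By (P), $w_u<0$ on the edge $v=v_0$ of the corresponding terminal rectangle, and $w_v<0$ on its edge $u=u_0$. Using $w_{uv}<0$ again, both derivatives are negative on the whole rectangle. We work in this rectangle and prove (b). Note that (b) excludes (a), since it gives $m>r/2$ near $p$.

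\medskip\noindent\emph{Step 2. A maximum principle.}
Put $s=-\ln r$, and let $D_+=s_v^{-1}\partial_v$ and $D_-=s_u^{-1}\partial_u$. These are the derivatives with respect to $s$ along the two families of rays. Equations (\ref{w}), (\ref{psi}) and (\ref{ray}) give, in turn,
\begin{gather}
D_+\ln|w_u|=y,\qquad D_-\ln|w_v|=y,\label{Dw}\\
D_+A=B-(1+y)A,\quad D_-B=A-(1+y)B,\label{DA}\\
D_+\ln y=B^2-1-y,\quad D_-\ln y=A^2-1-y.\label{Dy}
\end{gather}
For an ordinary field, $A^2$ and $B^2$ enter (\ref{Dy}) with a minus sign, and $y=O(r)$ follows at once. Here $y$ may grow.

For $\lambda\ge\lambda_0$, with $\lambda_0$ large, the level set $\Gamma_\lambda=\{s=\lambda\}$ is a compact space-like arc from a point $(u_\lambda,V)$ to a point $(U,v_\lambda)$. Both past rays from any point of $\Gamma_{\lambda'}$ cross $\Gamma_\lambda$ if $\lambda'>\lambda$. Define
\begin{gather*}
K(\lambda)=\max_{\Gamma_\lambda}\max(|A|,|B|),\\
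\omega(\lambda)=\max_{\Gamma_\lambda}\max(A,B)-\min_{\Gamma_\lambda}\min(A,B).
\end{gather*}
Let $Y_-(\lambda)$ and $Y_+(\lambda)$ be the minimum and maximum of $y$ on $\Gamma_\lambda$.

Put $G(\lambda')=\exp\int_\lambda^{\lambda'}(1+Y_-)$. Integrating (\ref{DA}) along the rays gives $G(\lambda')K(\lambda')\le K(\lambda)+\int_\lambda^{\lambda'}GK$. By Gronwall's inequality,
\begin{equation}\label{max}
K(\lambda')\le K(\lambda)\exp\Big(-\int_\lambda^{\lambda'}Y_-\Big).
\end{equation}
In particular $K$ is nonincreasing. By (\ref{Dy}), $y$ decreases along rays wherever $y>K(\lambda_0)^2$. Hence
\begin{equation}\label{ybar}
y\le\bar y:=\max\{Y_+(\lambda_0),K(\lambda_0)^2\}\quad\text{for }s\ge\lambda_0 .
\end{equation}

\medskip\noindent\emph{Step 3. Variation along $\Gamma_\lambda$.}
Let $\mathcal R_\lambda$ be the terminal rectangle with past corner $(u_\lambda,v_\lambda)$. Since $w_{uv}<0$ and $w\to0$ at $p$, on $\mathcal R_\lambda$ we have $w(u,v)\le w(u,V)+w(U,v)\le2e^{-2\lambda}$. Therefore
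\begin{equation}\label{nest}
\{s\ge\lambda\}\subset\mathcal R_\lambda\subset\{s\ge\lambda-1\}.
\end{equation}
Each point of $\Gamma_\lambda$ is reached from the corner by two segments of rays, along which $s$ increases by at most 1 in total. So for $\lambda\ge\lambda_0+1$ and any smooth function $\phi$,
\begin{equation}\label{osc}
\max_{\Gamma_\lambda}\phi-\min_{\Gamma_\lambda}\phi
\le2\max_{\lambda-1\le s\le\lambda}\max_\pm|D_\pm\phi| .
\end{equation}
Taking $\phi=\ln y$ and using (\ref{Dy})--(\ref{ybar}), we get
\begin{equation}\label{harnack}
Y_+(\lambda)\le CY_-(\lambda).
\end{equation}

In Appendix \ref{appB} we show that the inhomogeneity of $A$ and $B$ is damped:
\begin{equation}\label{damp}
\omega(\lambda+3)\le(1-\delta)\,\omega(\lambda)+2K(\lambda)\int_\lambda^{\lambda+3}Y_+ ,
\end{equation}
where $\delta=e^{-8-2\bar y}$.

\medskip\noindent\emph{Step 4. Eventually $K<1$.}
Suppose instead that $K\ge1$ for all $\lambda$. Then $Y_-$ is integrable on $[\lambda_0,\infty)$ by (\ref{max}), and so is $Y_+$ by (\ref{harnack}). Integrating (\ref{damp}) over $[\lambda_0,T]$ gives
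\[
\delta\int_{\lambda_0}^{T}\omega\le\int_{\lambda_0}^{\lambda_0+3}\omega+6K(\lambda_0)\int_{\lambda_0}^\infty Y_+ .
\]
Thus $\omega$ is integrable as well.

On $\Gamma_\lambda$ we have $|B|\ge K-\omega\ge1-\omega$, and hence $B^2\ge1-2\omega$. On the ray $u=U$, equation (\ref{Dy}) now gives
\[
D_+\ln y\ge-2\omega-Y_+ .
\]
The right side is integrable, so $y$ stays above a positive constant on this ray. This contradicts the integrability of $Y_+$. Therefore $K(\lambda_1)<k<1$ for some $\lambda_1$ and $k$.

\medskip\noindent\emph{Step 5. The boundary near $p$.}
Prolong the level curve $\Gamma_{\lambda_1}$ slightly at both ends, to a compact arc $\Gamma'\subset\Q$ on which $w_u,w_v<0$ and $|A|,|B|\le k$. Let $\Delta$ be its future domain of dependence in the $(u,v)$-plane. The point $p$ is interior to $\Delta$.

On $\Delta\cap\Q$ we have $w_u,w_v\le-c$, because $w_{uv}<0$. The argument for (\ref{max}), applied in the past of each point, gives $|A|,|B|\le k$ there. Then (\ref{Dy}) and (\ref{Dw}) give
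\begin{equation}\label{unif}
y\le Ce^{-(1-k^2)s},\qquad -C\le w_u,w_v\le-c .
\end{equation}

Let $z$ be a boundary point of $\Q$ interior to $\Delta$, and let $z'\in J^-(z)$ be a first singularity. It lies in $\Delta\setminus\Gamma'$. The time-like past of $z$ lies in $\Q$, so for $\eta=(\epsilon,\epsilon)$ with small $\epsilon>0$,
\[
0<w(z-\eta)\le w(z'-\eta)-c\,|z-z'| .
\]
Letting $\epsilon\to0$ gives $z=z'$. So every such boundary point is a first singularity.

Two nearby points of $\Delta\cap\Q$ can be joined by two segments of rays through their common past. By (\ref{unif}), $w$ is therefore Lipschitz near $p$, and it tends to zero at the boundary from all directions.

By (\ref{Dw}) and (\ref{unif}), the value of $\ln|w_u|$ at a point with $s\ge\lambda$ differs by $O(e^{-(1-k^2)\lambda})$ from its value where the same ray $u=\mathrm{const}$ crosses $s=\lambda$. The latter is continuous in $u$. Hence $w_u$ extends continuously to the boundary, and so does $w_v$.

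The level curves $w=\epsilon$ have slope $dv/du=-w_u/w_v$. As $\epsilon\to0$ they converge in $C^1$ near $p$ to the boundary $\mathcal S$. Its slope is finite and negative, so it is space-like.

\medskip\noindent\emph{Step 6. Asymptotics.}
Steps 2 and 3 apply in the past of each $z=(u_z,v_z)\in\mathcal S$, with constants independent of $z$. From (\ref{damp}) and (\ref{unif}) we obtain $\omega(\lambda)\le Ce^{-\kappa\lambda}$ for any positive $\kappa<\min\{1-k^2,-\frac13\ln(1-\delta)\}$.

On the ray $u=u_z$, equation (\ref{DA}) gives $|D_+A|\le\omega+Y_+$. So $A$ tends to a limit $a(z)$ at the rate $r^\kappa$, and $|a(z)|\le k$. The bound on $\omega$ extends this to (\ref{as1}).

Now fix $a=a(z)$ and consider
\[
\phi_1=\Psi+as,\qquad \phi_2=\ln y+(1-a^2)s .
\]
We have $D_-\Psi=-A$ and $D_+\Psi=-B$. Together with (\ref{Dy}) this gives $D_\pm\phi_i=O(r^\kappa)$. Each $\phi_i$ therefore converges on the ray $u=u_z$ at the rate $r^\kappa$, and by (\ref{osc}) it does so in all of $J^-(z)$. This proves (\ref{as2}) and (\ref{as3}).

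The functions $a$, $\Psi_0$ and $\ln y_0$ are uniform limits, as $\lambda\to\infty$, of the values of $A$, $\phi_1$ and $\phi_2$ at the point $u=u_z$, $s=\lambda$. Hence they are continuous in $z$, and (b) is proved.

Finally, let $m>0$ on $\Sigma$, so that (a) never occurs. Let $z$ be any boundary point of $\Q$ in $\D$, and let $z'\in J^-(z)$ be a first singularity. If $z'\ne z$, the causal segment from $z'$ to $z$ lies outside $\Q$ but in the closure of the time-like past of $z$. It then lies in the boundary of $\Q$, contrary to (b) at $z'$. So $z$ is a first singularity, and the proof is complete. \hfill$\square$

\medskip
The theorem also determines the strength of the singularity. The Kretschmann scalar of a spherical metric is
\[
R_{(2)}^2+\frac{8}{r^2}|\nabla\nabla r|^2+\frac4{r^4}\big(1-|\nabla r|^2\big)^2,
\]
where $R_{(2)}$ and $\nabla$ refer to the $(u,v)$ part of the metric. By (\ref{ray})--(\ref{F}) it equals
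\[
\frac{4}{y^2r^4}\Big[(1+y+AB)^2+A^2B^2+2(1+y)^2\Big].
\]
In case (b) we therefore have
\begin{equation}\label{kret}
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\simeq
\frac{4(3+2a^2+2a^4)}{y_0^2\,r^{6-2a^2}},\qquad m\simeq\frac{r^{a^2}}{2y_0}.
\end{equation}
The curvature invariant diverges faster than $r^{-4}$, but never faster than the Schwarzschild rate $r^{-6}$. The mass function tends to zero wherever $a\ne0$. Formulas (\ref{kret}) are those of \cite{Li} with $a^2$ replaced by $-a^2$. The restriction $|a|<1$ has no counterpart for the uncharged ordinary field.

\subsection{Exact solutions for $q=0$}\label{sec:ex0}

The homogeneous solutions are known in closed form \cite{Bronnikov,Clement}. For any $q$, write
\begin{equation}\label{KS}
ds^2=-\ell^2r^4d\tau^2+\ell^2dt^2+r^2d\Omega^2 ,
\end{equation}
where $\ell$, $r$ and $\Psi$ depend only on $\tau$. The null coordinates are $u,v=\int r^2d\tau\mp t$, and $F=\ell^2$. With primes for $d/d\tau$, the equations become
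\begin{gather*}
(\ln\ell r)''=-\ell^2r^2,\quad(\ln\ell)''=-q^2\ell^2,\quad\Psi''=0,\\
[(\ln\ell)']^2+q^2\ell^2=[(\ln\ell r)']^2+\ell^2r^2+\Psi'^2 .
\end{gather*}
After rescaling $t$ and $\tau$ and shifting $\tau$ and $\Psi$, we have $\ell r=1/\cosh\tau$ and $\Psi=\tau d$, with $d$ constant. Put $h=\sqrt{1+d^2}$.

For $q=0$ the collapsing solution has $\ell\propto e^{h\tau}$ and $r\propto e^{-h\tau}/\cosh\tau$. As $\tau\to\infty$,
\[
a^2=\frac{h-1}{h+1},\qquad\beta=-\frac{2h}{h+1}.
\]
So every $\beta\in(-2,-1]$ occurs.

Singularities also form from open sets of inhomogeneous data. Since $w_{uv}<0$, d'Alembert's formula shows that $\Q\ne\D$ whenever
\[
w(x_1)+w(x_2)+\int_{x_1}^{x_2}(w_u+w_v)\,dx<0
\]
for some $x_1<x_2$, where $x=v$ is the coordinate on $\Sigma$. This holds, for example, for all data close to a sufficiently long piece of a contracting slice of (\ref{KS}).

The hypothesis $m>0$ holds on every segment of a $T$-region. It also holds for the Ellis WH with throat radius $b$, where $m=b^2/2r$, and hence for small perturbations of any bounded part of it.

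The hypothesis cannot be dropped. The exotic version of the Roberts solution \cite{Roberts,Maeda} is
\begin{gather*}
F=1,\qquad w=\alpha(u^2+v^2)-\tfrac12uv,\qquad\alpha>\tfrac14,\\
d\Psi=\sqrt{\alpha^2-\tfrac1{16}}\;\frac{u\,dv-v\,du}{w}.
\end{gather*}
It has a first singularity at $u=v=0$, where $\Psi$ stays bounded but has no limit. This singularity is a single point of the $(u,v)$-plane and is not homogeneous. Here $m=2(\alpha^2-\frac1{16})uv/r$. It vanishes on the two past rays and is positive between them, so this is the borderline case of (a).

\subsection{Absence of singularities in the case $q\ne0$}\label{sec:q}

Put $\mu(r)=(r^2+q^2)/2r$. This function has its minimum $|q|$ at $r=|q|$ and increases for larger $r$. For a compact set $S\subset\Q$, let $M(S)$ be the larger of two numbers: the maximum of $\mu(r)$ on $S$, and the maximum of $m$ on the part of $S$ where $r_u\le0$ and $r_v\le0$. The second number is omitted if that part is empty.

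\begin{theorem}\label{th2}
Let $q\ne0$. For arbitrary smooth data, $\Q=\D$. Moreover, at every $z\in\D$,
\begin{equation}\label{bound}
r(z)\ge M-\sqrt{M^2-q^2}\ge\frac{q^2}{2M},
\end{equation}
where $M=M(J^-(z)\cap\Sigma)$.
\end{theorem}

We first prove the lower bound, in a slightly more general form.

\begin{lemma}\label{low}
Let $\mathcal T\subset\Q$ be a triangle $J^-(z)$ with base $S=J^-(z)\cap\Sigma$, or a closed coordinate rectangle whose two past edges form $S$. Then $r\ge M-\sqrt{M^2-q^2}$ on $\mathcal T$, where $M=M(S)$.
\end{lemma}

\begin{proof}
Let $r$ attain its minimum on $\mathcal T$ at $z_0$. It suffices to show that $\mu(r(z_0))\le M$. This is clear if $z_0\in S$.

Otherwise $r_u\le0$ and $r_v\le0$ at $z_0$, so $\mu(r(z_0))\le m(z_0)$ by (\ref{m}). Follow the ray $u=\mathrm{const}$ back from $z_0$ to its foot $z_2\in S$. By (P), $r_v\le0$ on this segment. Let $z_1$ be its earliest point such that $r_u\le0$ everywhere between $z_1$ and $z_0$. By (\ref{dm}), $m(z_0)\le m(z_1)$.

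If $z_1=z_2$, then $m(z_1)\le M$ by definition. If not, then $w_u(z_1)=0$, and $w_u>0$ at points of the ray arbitrarily shortly before $z_1$. So $w_{uv}(z_1)\le0$, and (\ref{w}) gives $r(z_1)\ge|q|$. Since $r(z_1)\le r(z_2)$, we obtain
\[
m(z_1)=\mu(r(z_1))\le\mu(r(z_2))\le M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that $p=(U,V)$ is a first singularity. By Lemma \ref{low}, $r$ has a positive lower bound on $J^-(p)\setminus\{p\}$. We show that $r$ has a finite limit at $p$, which contradicts Lemma \ref{cont}. There are four cases.

\medskip\noindent\emph{Case 1: $r$ increases somewhere on one of the two past rays of $p$.}
By symmetry and (P), we may assume that $r_v(U,v_0)>0$ with $v_0$ close to $V$. For $u_0$ close to $U$, we have $r_v/F\ge c$ on the edge $v=v_0$. By (\ref{ray}) this holds on the whole terminal rectangle. Then
\[
\int_{v_0}^V(w_{uv})_+\,dv\le\int_{v_0}^V\frac{q^2r_v}{2c\,r^2}\,dv\le\frac{q^2}{2c\,r(u,v_0)},
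\]
and Lemma \ref{lim} applies.

\medskip
In the remaining cases $r$ is nonincreasing on both rays. Let $r_1$ be its limit on $u=U$, and $r_2$ its limit on $v=V$.

\medskip\noindent\emph{Case 2: $\min(r_1,r_2)<|q|$.}
Say $r_2<|q|$. Choose $u_0$, and then $v_0$, so that $r<|q|$ on the edges $v=V$ and $u=u_0$ of the terminal rectangle. Fix $v<V$. By (P), the set of $u$ with $r(u,v)<|q|$ is an interval starting at $u_0$. Let $u_*$ be its upper end.

We claim that $r_v(u_*,v)\le0$. If $u_*=U$, this is our assumption. If $u_*<U$, then $r(u_*,v)=|q|>r(u_*,V)$, and the claim follows from (P). By (\ref{w}),
\[
\int_{u_0}^U(w_{uv})_+\,du=w_v(u_*,v)-w_v(u_0,v)\le|w_v(u_0,v)| .
\]
Again Lemma \ref{lim} applies.

\medskip\noindent\emph{Case 3: $\max(r_1,r_2)>|q|$.}
Say $r_1>|q|$. Take a terminal rectangle, and let $C>0$ bound $w_u$ on its edge $v=v_0$. Increase $u_0$ until $r_1^2-C(U-u_0)>q^2$.

Suppose that $w_u\le C$ on $[u_0,U]\times[v_0,v']$, where $v_0\le v'<V$. Then on this set
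\[
w(u,v)\ge w(U,v)-C(U-u)\ge r_1^2-C(U-u_0)>q^2 .
\]
So $w_{uv}<0$ there, and by continuity also slightly beyond $v'$. The bound $w_u\le C$ therefore persists up to $v=V$. Hence $(w_{uv})_+=0$ on the rectangle, and Lemma \ref{lim} applies.

\medskip\noindent\emph{Case 4: $r_1=r_2=|q|$.}
By (P), $r(u,v)\le\max\{r(u,v'),r(u,V)\}$ for $u<U$ and $v\ge v'$. Taking $v'$ close to $V$, and then $u$ close to $U$, gives $\limsup r\le|q|$ at $p$. It remains to show that $\liminf r\ge|q|$.

Given $\epsilon>0$, take a terminal rectangle on which $r\le|q|+\epsilon$. If $r\ge|q|$ on it, we are done. Otherwise it contains a point with $r<|q|$. This point is not on the edges $u=U$ or $v=V$, where $r\ge|q|$.

Moving from it towards $v=V$, we find a point with $r<|q|$ and $r_v>0$, at some $v=v_1<V$. From there we move along $v=v_1$ to the first point $(u_1,v_1)$ with $r=|q|$. On the way $w_{uv}\ge0$, so $r_v(u_1,v_1)>0$. In particular $u_1<U$. The radius has increased on the way, so (P) also gives $r_u(u_1,v_1)>0$.

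Now consider the terminal rectangle with past corner $(u_1,v_1)$. By (P), $r$ has a positive derivative along both past edges. So these edges contain no point with $r_u\le0$ and $r_v\le0$, and on them $|q|\le r\le|q|+\epsilon$. Lemma \ref{low} applies to each closed subrectangle with the same past corner, with $M\le\mu(|q|+\epsilon)$. It gives
\[
r\ge\frac{q^2}{|q|+\epsilon}
\]
near $p$. Since $\epsilon$ was arbitrary, $r\to|q|$.

\medskip
Thus there is no first singularity, and $\Q=\D$. The bound (\ref{bound}) is Lemma \ref{low}.
\end{proof}

For a WH, the radius also stays away from zero along the entire length of each ray. To see this, suppose that $\inf_\Sigma r>0$, and that $r_v>0$ far out in the end towards which $v$ increases. Apply the proof of Lemma \ref{low} to $J^-(z)$, with $z$ on the ray $u=U$. Either the minimum of $r$ lies on $\Sigma$, or it is controlled by the data at a single foot $z_2$ with $u\le U$ and $r_v\le0$. Such feet form a compact set independent of $z$. The other family of rays is treated in the same way, if $r_u>0$ far out in the other end.

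\subsection{Exact solutions for $q\ne0$}\label{sec:exq}

For $q\ne0$ the homogeneous solutions (\ref{KS}) are
\[
\ell=\frac{h}{|q|\cosh h(\tau-\tau_0)},\qquad
r=\frac{|q|\cosh h(\tau-\tau_0)}{h\cosh\tau}.
\]

For $d=0$ and $\tau_0>0$, this is the contracting Reissner--Nordstr\"om region between the horizons. Take $\Sigma$ to be a slice $\tau=\mathrm{const}$. Then $M=m$, and $r$ tends to $m-\sqrt{m^2-q^2}$. So the first inequality in (\ref{bound}) cannot be improved.

For $d\ne0$ we have $h>1$. The radius bounces and tends to infinity, and the solution never enters an $R$-region, where $r$ is a spatial coordinate. The conformal time $\int r^2d\tau$ diverges, in agreement with Theorem \ref{th2}.

However, the affine length $\int\ell^2r^2d\tau$ of the rays is finite. The scalar curvature $2d^2\ell^2\cosh^4\tau$ also diverges as $\tau\to\infty$ if $h<2$. Thus the null boundary of $\D$ can be singular, and Theorem \ref{th2} cannot be strengthened to geodesic completeness.

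For an ordinary scalar field the same formulas hold with $h=\sqrt{1-d^2}<1$. Then $r\to0$ in finite conformal time. So Theorem \ref{th2} needs both the charge and the exotic sign of the field.

\section{Conclusions}\label{sec:concl}

We have described the singularities that form in the spherical collapse of a WH, without assuming homogeneity, a power law or small data.

For $q=0$, the homogeneous approximation of \cite{NN} is a consequence of the field equations whenever the initial mass function is positive. Every singular point of $\D$ then belongs to a space-like curve and has the asymptotics (\ref{result}) and (\ref{kret}). The exponent $\beta$ varies continuously along this curve and satisfies $-2<\beta\le-1$. No Cauchy horizon starts from such a point. A singularity of any other kind requires $m\le0$ on a whole ray leading to it from the initial slice.

For $q\ne0$, the outcome differs from the one suggested in \cite{NN}. Whether or not the collapse passes into an inner $R$-region, the radius obeys (\ref{bound}) and the solution remains smooth on all of $\D$. The future boundary of its Penrose diagram consists of two null lines. A time-like singularity $r=0$ could exist only in an extension across these lines, which the initial data do not determine. Thus an arbitrarily weak magnetic field removes the space-like singularity of the uncharged collapse.

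These results rely on spherical symmetry. They do not decide whether a given small perturbation of a static WH leads to collapse. They also leave open the classification of singularities of type (a), and the strength of the null boundary for general charged data.

\appendix

\section{Proof of Lemma \ref{cont}}\label{appA}

Suppose that $r\to r_p\in(0,\infty)$ at a first singularity $p$. Choose a terminal rectangle on which $\ln r$ varies by at most $1/4$. By (P), the total variation of $\ln r$ along each ray in it is at most $1/2$.

Put $\zeta=r\Psi_u$ and $\theta=r\Psi_v$. Equations (\ref{psi}) read
\begin{equation}\label{zt}
\zeta_v=-(\ln r)_u\,\theta,\qquad\theta_u=-(\ln r)_v\,\zeta .
\end{equation}
On a closed subrectangle with past corner $(u_0,v_0)$, define
\[
N_1=\int\max_v|\zeta|\,du,\qquad N_2=\int\max_u|\theta|\,dv .
\]
From (\ref{zt}),
\[
\max_v|\zeta|\le|\zeta(u,v_0)|+\int|(\ln r)_u|\,|\theta|\,dv .
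\]
Integrate in $u$ and exchange the order of integration. The bound on the total variation gives $N_1\le C+N_2/2$. In the same way $N_2\le C+N_1/2$. So $N_1$ and $N_2$ are bounded independently of the subrectangle, and
\begin{equation}\label{L1}
\iint|\Psi_u\Psi_v|\,du\,dv\le\frac{N_1N_2}{\inf r^2}\le C .
\end{equation}

Next we bound $F$ from above, shrinking the rectangle if necessary. If $r_p>|q|$, then $F\le-Cw_{uv}$ by (\ref{w}), so $F$ is integrable by (\ref{rect}). If $r_p\le|q|$, then $r^2<3q^2$, so the last term of (\ref{F}) is negative. In either case, integrating (\ref{F}) and using (\ref{L1}) bounds $\ln rF$ from above.

Hence $F$ is bounded. The right side of (\ref{F}) is now absolutely integrable, so $\ln F$ is also bounded below. Equation (\ref{w}) bounds $r_u$ and $r_v$. Then (\ref{zt}) and the bounds on $N_1$ and $N_2$ bound $\Psi_u$ and $\Psi_v$, and hence $\Psi$. Finally, (\ref{F}) bounds the first derivatives of $\ln F$. By (ii) we get $p\in\Q$, a contradiction.

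\section{Proof of inequality (\ref{damp})}\label{appB}

Without the terms containing $y$, equations (\ref{DA}) describe a particle that switches at random between the two null directions. We adapt Doeblin's classical argument for the mixing of a Markov process.

Suppose that, for $s\ge\lambda$, two functions $f$ and $g$ satisfy
\begin{equation}\label{super}
D_+f\ge g-f,\qquad D_-g\ge f-g,
\end{equation}
and that both are nonnegative on $\Gamma_\lambda$. Then they remain nonnegative. Indeed, let $n(\lambda')$ be the maximum of $\max(-f,-g,0)$ on $\Gamma_{\lambda'}$. It obeys $e^{\lambda'}n(\lambda')\le\int_\lambda^{\lambda'}e^sn(s)\,ds$, and so it vanishes. Consequently
\begin{equation}\label{mono}
D_+(e^sf)\ge e^sg\ge0,\qquad D_-(e^sg)\ge e^sf\ge0 .
\end{equation}
Define the average
\[
\langle f\rangle=\int_{u_{\lambda+1}}^{u_{\lambda+2}}f(u',v_{\lambda+1})\,s_u(u',V)\,du' .
\]
Its weight is positive and has integral 1. We claim that
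\begin{equation}\label{doeb}
f\ge\delta\langle f\rangle,\qquad g\ge\delta\langle f\rangle\qquad\text{on }\Gamma_{\lambda+3}.
\end{equation}

Take a point $(u,v)$ with $\lambda+2\le s\le\lambda+3$. By (\ref{nest}), $u\ge u_{\lambda+2}$ and $v\ge v_{\lambda+2}$, and $s\ge\lambda$ on $\mathcal R_{\lambda+1}$. The second inequality in (\ref{mono}) gives
\[
e^{\lambda+3}g(u,v)\ge\int_{u_{\lambda+1}}^{u_{\lambda+2}}(e^sf\,s_u)(u',v)\,du' .
\]
The first gives $(e^sf)(u',v)\ge e^\lambda f(u',v_{\lambda+1})$.

By (\ref{Dw}), $D_+\ln s_u=2+y\le2+\bar y$. Between $(u',v)$ and $(u',V)$ the function $s$ increases by at most 2. So $s_u(u',v)\ge e^{-4-2\bar y}s_u(u',V)$, and therefore
\[
g(u,v)\ge e^{-7-2\bar y}\langle f\rangle .
\]
Integrating the first inequality in (\ref{mono}) from $\Gamma_{\lambda+2}$ to $\Gamma_{\lambda+3}$ now gives $f\ge e^{-8-2\bar y}\langle f\rangle$ on $\Gamma_{\lambda+3}$. This proves (\ref{doeb}).

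To apply it, let $\overline K$ and $\underline K$ be the largest and smallest values taken by $A$ and $B$ on $\Gamma_\lambda$. Put $E(s)=K(\lambda)\int_\lambda^sY_+$, and define
\begin{align*}
f&=\overline K+E-A,&g&=\overline K+E-B,\\
\tilde f&=A-\underline K+E,&\tilde g&=B-\underline K+E .
\end{align*}
By (\ref{max}), $y|A|$ and $y|B|$ are at most $dE/ds$. So by (\ref{DA}) both pairs satisfy (\ref{super}), and both are nonnegative on $\Gamma_\lambda$. Moreover $f+\tilde f\ge\omega(\lambda)$. Applying (\ref{doeb}) to both pairs, we obtain
\begin{align*}
\omega(\lambda+3)&\le\omega(\lambda)+2E(\lambda+3)-\delta\big(\langle f\rangle+\langle\tilde f\rangle\big)\\
&\le(1-\delta)\,\omega(\lambda)+2E(\lambda+3),
\end{align*}
which is (\ref{damp}).

\end{document}
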